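# A direct proof that the π-calculus can be encoded in CCS<sub>γ</sub>

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek gave a compositional translation of the π-calculus with implicit matching into CCS<sub>γ</sub>, and of the full π-calculus into CCS<sub>γ</sub> with triggering. He proved that every process is strongly barbed bisimilar to its translation. His two proofs each pass through six intermediate languages and use dozens of lemmas. We prove the same theorem, for the same translation, by exhibiting a bisimulation. It is generated by four rules and verified in two lemmas.

## 1. Introduction

**Previous work.** Banach and van Breugel [2] proposed to translate the π-calculus into CCS by turning input into an infinite sum and substitution into relabelling. Van Glabbeek [1] showed that no compositional translation into CCS itself is valid up to strong barbed bisimilarity. His main result [1, Theorem 2 and §XI] is that the idea can be made to work in CCS<sub>γ</sub>, where the result of a synchronisation can still be relabelled. Related earlier work includes the explicit-substitution semantics of Ferrari, Montanari and Quaglia [3], and Roscoe's translation into CSP [4], which is not compositional in the sense of [1].

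I know of no proofs of the theorem other than van Glabbeek's. The arXiv version of [1], to which all comparisons here refer, gives two. Each factors the translation into seven steps. The first has about 30 lemmas and the second about 45. Both introduce a symbolic semantics for the source, make processes clash-free, remove α-conversion, remove restriction, and replace substitution by relabelling.

**What is new.** The theorem and the translation are van Glabbeek's. The contribution is a direct proof, with no intermediate language, symbolic source semantics, structural congruence or up-to technique. It covers both source calculi, including unguarded choice and unguarded recursion. It uses no lemma of [1], and only two elementary facts about the π-calculus, (S1) and (S2) below.

The idea is to read a target term as a π-process relative to two parameters:

- a map $\rho$ that accumulates all the relabellings surrounding the term;
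- a set $X$ of names reserved for the restrictions of that process.

Reading a term through an environment is the idea of closures [9]. Splitting a supply of fresh names at a parallel composition occurs in [1, 4]. Treating private names as owned resources is in the spirit of [8].

## 2. The theorem

A *match sequence* $M$ is a finite sequence of matches $[x{=}y]$ with $x\ne y$. Whenever renaming or prefixing would put a match $[x{=}x]$ into such a sequence, that match is deleted.

### 2.1 The source

Fix an infinite set $\mathcal N$ of names. The *source terms* are

$$P ::= \mathbf 0 \;\big|\; M\tau.P \;\big|\; M\bar xy.P \;\big|\; Mx(y).P \;\big|\; (\nu y)P \;\big|\; [x{=}y]P \;\big|\; P|P \;\big|\; P+P \;\big|\; A(\vec y).$$

Input and restriction bind $y$ in $P$. Each identifier has an equation $A(\vec x)\stackrel{\rm def}=P$, where the $x_i$ are distinct and include all free names $\mathrm{fn}(P)$. In the full π-calculus every $M$ is empty. The calculus $\pi_{\rm IM}$ with implicit matching instead omits the operator $[x{=}y]P$. We treat both at once by allowing both constructs.

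A *process* is a source term up to α-conversion. For a map $\rho$ into $\mathcal N$ that is defined on $\mathrm{fn}(P)$, we write $P\rho$ for the process obtained by capture-avoiding substitution.

We use the late semantics of [5], presented with commitments as in [6, 7]. A label $\beta$ is $\tau$, an input $a(y)$, or an output $\bar a(\nu B)b$. The output is *free* if $B=\emptyset$, and is then written $\bar ab$. Otherwise $B=\{b\}$ and it is *bound*. We call $a$ the *channel*. The bound names $\mathrm{bn}(\beta)$ of the three kinds of label are $\emptyset$, $\{y\}$ and $B$.

A *commitment* is a pair $(\beta,P')$, in which $\mathrm{bn}(\beta)$ binds into $P'$, again up to α-conversion. We write $P\xrightarrow{\beta}P'$ if $P$ has this commitment. The rules are as follows, together with the mirror images of par and com.

- $\tau.P\xrightarrow{\tau}P$, $\ \bar ab.P\xrightarrow{\bar ab}P$ and $a(y).P\xrightarrow{a(y)}P$. A prefix with nonempty $M$ has no commitment.
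- $P+Q$, $\,Q+P$ and $[a{=}a]P$ inherit the commitments of $P$.
- If $A(\vec x)\stackrel{\rm def}=P$, then $A(\vec b)$ inherits the commitments of $P\{\vec b/\vec x\}$.

$$\text{par: }\frac{P\xrightarrow{\beta}P'\qquad \mathrm{bn}(\beta)\cap\mathrm{fn}(Q)=\emptyset}{P|Q\xrightarrow{\beta}P'|Q}
\qquad
\text{com: }\frac{P\xrightarrow{\bar a(\nu B)b}P'\qquad Q\xrightarrow{a(y)}Q'\qquad B\cap\mathrm{fn}(Q)=\emptyset}{P|Q\xrightarrow{\tau}(\nu B)(P'|Q'\{b/y\})}$$

$$\text{res: }\frac{P\xrightarrow{\beta}P'\qquad d\text{ does not occur in }\beta}{(\nu d)P\xrightarrow{\beta}(\nu d)P'}
\qquad
\text{open: }\frac{P\xrightarrow{\bar ad}P'\qquad a\neq d}{(\nu d)P\xrightarrow{\bar a(\nu\{d\})d}P'}$$

Here $(\nu\emptyset)P$ means $P$. Side conditions on the bound name of a premise can always be met by α-conversion, and the conclusion does not depend on how this is done. The appendix checks that this presentation agrees with the one on unidentified terms in [1, 5].

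**(S1)** *Every free name of a commitment of $P$ is free in $P$.* This is immediate by induction on the rules.

**(S2)** *However a restricted process is written as $(\nu d)P$, its commitments are exactly those obtained from commitments of $P$ by res and open.* Suppose a derivation ends with one of these rules applied to another presentation $(\nu c)Q$ of the process. Swap $c$ and $d$ throughout the derivation, as in [7]. The result is a derivation of the same shape, with $P$ in place of $Q$. Its conclusion is unchanged, since by (S1) neither $c$ nor $d$ is free in it.

### 2.2 The target

The target names are $\mathcal H=\mathcal N\uplus\mathcal S\uplus\mathcal R$. The *spare* names are $\mathcal S=\{s_1,s_2,\dots\}$, and the *private* names are $\mathcal R=\{e,\ell,r\}^*\times\{0,1,2,\dots\}$. In [1], the name $(w,k)$ is written ${}^wp$ with $k$ primes. Put $\mathcal R_0=\{e,\ell,r\}^*\times\{0\}$ and $p=(\varepsilon,0)$.

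An *action* $\alpha$ is $M\tau$, $M\bar xz$ or $Mxz$, with names from $\mathcal H$. In the last two, $x$ is the *channel* and $z$ the *object*. A map $\sigma$ on $\mathcal H$ acts on actions by renaming every name. Thus $\rho(\sigma\alpha)=(\rho\circ\sigma)\alpha$.

*Target terms* $E,F$ are built from the following operators of CCS<sub>γ</sub> with triggering. A prefix has the transition $\alpha.E\xrightarrow{\alpha}E$. A sum $\sum_{i\in I}E_i$ inherits the transitions of its summands, and $\mathbf 0$ is the empty sum. An identifier inherits the transitions of its body. Parallel composition, relabelling and triggering have the rules below, the first two also in mirror image.

$$\frac{E\xrightarrow{\alpha}E'}{E\|F\xrightarrow{\alpha}E'\|F}\qquad
\frac{E\xrightarrow{M\bar xz}E'\quad F\xrightarrow{Nvz}F'}{E\|F\xrightarrow{[x=v]MN\tau}E'\|F'}\qquad
\frac{E\xrightarrow{\alpha}E'}{E[\sigma]\xrightarrow{\sigma\alpha}E'[\sigma]}\qquad
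\frac{E\xrightarrow{\alpha}E'}{[x{=}y]{\Rightarrow}E\xrightarrow{[x=y]\alpha}E'}$$

If $E\xrightarrow{\alpha}E'$, we call $(\alpha,E')$ a *step* of $E$.

### 2.3 The translation

The translation uses the following maps $\mathcal H\to\mathcal H$. Names not mentioned are fixed.

- For $\eta\in\{e,\ell,r\}$, let $\eta(w,0)=(\eta w,0)$, and let $\eta(w,k+1)=(w,k)$ if $w$ does not begin with $\eta$.
- For $y\in\mathcal N$, let $p_y$ be $e$ followed by the transposition of $y$ and $p$.
- For distinct $x_1,\dots,x_m\in\mathcal N$ and any $z_1,\dots,z_m\in\mathcal H$, let $\sigma_{\vec z/\vec x}$ send $x_i\mapsto z_i$ and $s_i\mapsto x_i$ for $i\le m$, and $s_i\mapsto s_{i-m}$ for $i>m$.

We need only three properties of these maps, which can be read off the definitions.

**(R1)** They are surjective.

**(R2)** On $\mathcal N$, the maps $\ell$ and $r$ are the identity, $p_y$ acts as $\{p/y\}$, and $\sigma_{\vec z/\vec x}$ acts as $\{\vec z/\vec x\}$.

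**(R3)** Each maps $\mathcal R_0$ injectively into itself. Moreover $\ell(\mathcal R_0)\cap r(\mathcal R_0)=\emptyset$ and $p\in\mathcal R_0\setminus p_y(\mathcal R_0)$.

The translation of [1] is defined on source terms by

$$\begin{aligned}
\mathcal T(\mathbf 0)&=\mathbf 0 & \mathcal T((\nu y)P)&=\mathcal T(P)[p_y]\\
\mathcal T(M\tau.P)&=M\tau.\mathcal T(P) & \mathcal T(P|Q)&=\mathcal T(P)[\ell]\,\|\,\mathcal T(Q)[r]\\
\mathcal T(M\bar xy.P)&=M\bar xy.\mathcal T(P) & \mathcal T(P+Q)&=\mathcal T(P)+\mathcal T(Q)\\
\mathcal T(Mx(y).P)&=\textstyle\sum_{z\in\mathcal H}Mxz.(\mathcal T(P)[\sigma_{z/y}])\quad & \mathcal T([x{=}y]P)&=[x{=}y]{\Rightarrow}\mathcal T(P)\\
\mathcal T(A(\vec y))&=A[\sigma_{\vec y/\vec x}].
\end{aligned}$$

In the last clause $A(\vec x)\stackrel{\rm def}=P$, and the target identifier $A$ has body $\mathcal T(P)$. The translation is compositional by construction, and on $\pi_{\rm IM}$ it does not use triggering.

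A process has the *barb* $a$ (respectively $\bar a$) if it has an input (respectively output) commitment with channel $a$. For $x\in\mathcal N\cup\mathcal S$, a target term has the barb $x$ (respectively $\bar x$) if it has a step labelled $xz$ (respectively $\bar xz$), with empty match sequence. Private names give no barbs.

A *strong barbed bisimulation* [10] is a relation in which related states have the same barbs, and each τ-transition of either is matched by a τ-transition of the other, with related results.

> **Theorem** (van Glabbeek). *Every source term $P$ is strongly barbed bisimilar to $\mathcal T(P)$.*

## 3. The relation

Let $\rho:\mathcal H\to\mathcal N$ and $X\subseteq\mathcal N$. Say that $(\rho,X)$ *suits* a source term $P$ if $\rho$ maps $\mathcal R_0$ injectively into $X$ and maps $\mathrm{fn}(P)$ outside $X$.

Judgements $E\rhd_\rho^X P$, between a target term and a process, are generated by four rules.

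- **(Ax)** If $(\rho,X)$ suits $P$, then $\mathcal T(P)\rhd_\rho^X P\rho$.
- **(Rel)** If $E\rhd_{\rho\circ\sigma}^X P$ and $\sigma:\mathcal H\to\mathcal H$ is surjective, then $E[\sigma]\rhd_\rho^X P$.
- **(Nu)** If $E\rhd_\rho^X P$ and $d\notin X$, then $E\rhd_\rho^{X\cup\{d\}}(\nu d)P$.
- **(Par)** If $E\rhd_\rho^X P$ and $F\rhd_\rho^Y Q$, and the sets $X$, $Y$, $\mathrm{fn}(P|Q)$ are pairwise disjoint, then $E\|F\rhd_\rho^{X\cup Y}P|Q$.

Rule (Nu) does not change the target term. This lets the scope of a restriction grow in the source while the relabellings in the target stay where they are.

A step $(\alpha,E')$ **realises** a commitment $C$ *under* $(\rho,X)$ if, for some choice of the bound name of $C$, a row of this table applies.

| $C$ | $\rho\alpha$ | Requirement |
|---|---|---|
| $(\tau,P')$ | $\tau$ | $E'\rhd_\rho^X P'$ |
| $(\bar a(\nu B)b,P')$ | $\bar ab$ | $B\subseteq X$ and $E'\rhd_\rho^{X\setminus B}P'$ |
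| $(a(y),P')$ | $ab$ | if $b\notin X$, then $E'\rhd_\rho^X P'\{b/y\}$ |

So a bound output is realised by sending a reserved name, which then ceases to be reserved.

A step $(\alpha,E')$ is **live** under $(\rho,X)$ if $\rho\alpha$ has an empty match sequence and its channel, if it has one, lies outside $X$.

To handle unguarded recursion, say that a step or commitment has *depth at most $n$* if it has a derivation that unfolds at most $n$ identifiers along each branch. A derivable judgement $E\rhd_\rho^XP$ is **$n$-faithful** if the following hold under $(\rho,X)$, considering only steps and commitments of depth at most $n$.

**(F1)** Every live step of $E$ realises a commitment of $P$.

**(F2)** Every commitment of $P$ is realised by a step of $E$. For an input commitment, the object of that step can be any prescribed $z\in\mathcal H$.

## 4. The proof

**Lemma 1.** *If the premises of (Rel), (Nu) or (Par) are $n$-faithful, so is the conclusion.*

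*Proof.* The transition rules used here unfold no identifier, and the swapping in (S2) preserves depth. So we may restrict to depth at most $n$ throughout.

**Rule (Rel).** The steps of $E[\sigma]$ are the pairs $(\sigma\alpha,E'[\sigma])$, where $(\alpha,E')$ is a step of $E$. The former is live under $(\rho,X)$ exactly when the latter is live under $(\rho\circ\sigma,X)$. If the latter realises $C$ under $(\rho\circ\sigma,X)$, then by (Rel) the former realises $C$ under $(\rho,X)$. This gives (F1) and (F2). To obtain a prescribed object $z$, prescribe for $E$ any $z'$ with $\sigma z'=z$.

In the other two cases $\rho$ is fixed, and we omit it from the notation.

**Rule (Nu).** A commitment of $P$ with channel $d$ yields no commitment of $(\nu d)P$. Any other commitment $C$ of $P$ yields exactly one, which we call $\nu d.C$. It is obtained by open if $C$ is a free output of $d$, and by res otherwise. By (S2), these are all the commitments of $(\nu d)P$.

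We claim that a step $(\alpha,E')$ realising such a $C$ under $X$ also realises $\nu d.C$ under $X\cup\{d\}$. In the notation of the table there are four cases.

- *Silent.* Apply (Nu) to $E'\rhd^XP'$.
- *Input.* Choose $y\ne d$. If $b\notin X\cup\{d\}$, apply (Nu) to $E'\rhd^XP'\{b/y\}$, and use $(\nu d)(P'\{b/y\})=((\nu d)P')\{b/y\}$.
- *Output with $b\ne d$.* Apply (Nu) to $E'\rhd^{X\setminus B}P'$.
- *Output with $b=d$.* Since $B\subseteq X$ and $d\notin X$, we have $B=\emptyset$. So $\nu d.C=(\bar a(\nu\{d\})d,P')$. The required judgement is $E'\rhd^XP'$, which we already have.

The claim gives (F2). For (F1), a step that is live under $X\cup\{d\}$ is live under $X$, so it realises a commitment of $P$. That commitment does not have channel $d$, so the claim applies.

**Rule (Par).** Recall that $X$, $Y$ and $\mathrm{fn}(P|Q)$ are pairwise disjoint. We make two claims, which also hold in mirror image. In both, a bound output name lies in $X$ and so is not free in $Q$, as par and com require.

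*(a) If $(\alpha,E')$ realises a commitment $(\beta,P')$ of $P$ under $X$, then $(\alpha,E'\|F)$ realises $(\beta,P'|Q)$ under $X\cup Y$.*

For an input, choose the bound name outside $\mathrm{fn}(Q)$. Apply (Par) to the judgement for $E'$ given by the table and to $F\rhd^YQ$. To check disjointness, note that by (S1) the only possible new free name is the name $b$ of a bound output or of an input. For a bound output, $b$ has been removed from $X$ and is not in $Y$. For an input, we need only consider $b\notin X\cup Y$.

*(b) Suppose $(M\bar xz,E')$ realises a commitment $(\bar a(\nu B)b,P')$ of $P$ under $X$, and $(Nvz,F')$ realises a commitment $(a(y),Q')$ of $Q$ under $Y$. Then, under $X\cup Y$,*

$$([x{=}v]MN\tau,\ E'\|F')\quad\textit{realises}\quad\big(\tau,\ (\nu B)(P'|Q'\{b/y\})\big).$$

We have $\rho x=a=\rho v$, and $\rho M$ and $\rho N$ are empty. So $\rho$ sends the action to $\tau$. The name $b=\rho z$ lies in $\mathrm{fn}(P)$ or in $B\subseteq X$, so $b\notin Y$. Hence

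$$E'\rhd^{X\setminus B}P'\qquad\text{and}\qquad F'\rhd^YQ'\{b/y\}.$$

By (S1), the free names of these two processes lie in $\mathrm{fn}(P|Q)\cup B$, which is disjoint from $X\setminus B$ and from $Y$. Apply (Par), and then (Nu) if $B\neq\emptyset$. This proves (b).

For (F2), a commitment obtained by par is realised by (a). For one obtained by com, first realise the output by a step, say with object $z$. Then realise the input with prescribed object $z$, and apply (b).

For (F1), a live step of $E\|F$ made by one component is live for that component, and (a) applies. A live synchronisation comes from two steps, labelled $M\bar xz$ and $Nvz$, where $\rho M$ and $\rho N$ are empty and $\rho x=\rho v=a$, say. Since $X\cap Y=\emptyset$, at least one of them is live for its component. It therefore realises a commitment with channel $a$. By (S1), $a\in\mathrm{fn}(P|Q)$, so $a\notin X\cup Y$. Hence both steps are live, both realise commitments, and (b) applies. ∎

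**Lemma 2.** *Every derivable judgement is $n$-faithful for every $n$.*

*Proof.* By Lemma 1 it suffices to treat the axioms $\mathcal T(U)\rhd_\rho^XU\rho$, where $(\rho,X)$ suits $U$. We use induction on $n$, with an inner induction on the term $U$, for all $\rho$ and $X$ at once. By (R3), for each map $\sigma$ of §2.3, the composite $\rho\circ\sigma$ again maps $\mathcal R_0$ injectively into $X$. By (R1), rule (Rel) applies to these maps.

**$U=\mathbf 0$, or $U$ is a prefixed term with $\rho M$ nonempty.** There are no live steps and no commitments.

**$U=M\tau.P$ or $U=M\bar xy.P$, with $\rho M$ empty.** The only step realises the only commitment, by (Ax) for $P$.

**$U=Mx(y).P$, with $\rho M$ empty.** The process $U\rho$ has a single commitment $(a(y'),P')$, where $a=\rho x$. The term $\mathcal T(U)$ has one step $(Mxz,\mathcal T(P)[\sigma_{z/y}])$ for each $z\in\mathcal H$. Put $b=\rho z$ and $\rho'=\rho\circ\sigma_{z/y}$. By (R2), $\rho'$ sends $y$ to $b$ and agrees with $\rho$ on the rest of $\mathcal N$. Hence $P\rho'=P'\{b/y'\}$. If $b\notin X$, then $(\rho',X)$ suits $P$, so (Ax) and (Rel) give

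$$\mathcal T(P)[\sigma_{z/y}]\rhd_\rho^XP'\{b/y'\}.$$

Thus every one of these steps realises the commitment.

**$U=P+Q$.** The pair $(\rho,X)$ suits $P$ and $Q$. The steps and commitments are those of the two summands, so the inner induction hypothesis applies.

**$U=[x{=}y]P$.** If $\rho x\ne\rho y$, there are no live steps and no commitments. Otherwise the commitments are those of $P\rho$, and the steps are those of $\mathcal T(P)$ up to a match that $\rho$ deletes. The inner induction hypothesis applies.

**$U=P|Q$.** Put $X_1=\rho(\ell(\mathcal R_0))$ and $X_2=X\setminus X_1$. By (R2) and (R3),

$$\mathcal T(P)\rhd_{\rho\circ\ell}^{X_1}P\rho\qquad\text{and}\qquad\mathcal T(Q)\rhd_{\rho\circ r}^{X_2}Q\rho$$

are axioms. They are $n$-faithful by the inner induction hypothesis. The judgement for $U$ follows from them by (Rel) and (Par), so Lemma 1 applies.

**$U=(\nu y)P$.** Put $d=\rho(p)\in X$ and $\rho'=\rho\circ p_y$. By (R2), $\rho'$ sends $y$ to $d$ and agrees with $\rho$ on the rest of $\mathcal N$. By (R3), $d\notin\rho'(\mathcal R_0)$. So

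$$\mathcal T(P)\rhd_{\rho'}^{X\setminus\{d\}}P\rho'$$

is an axiom, and it is $n$-faithful by the inner induction hypothesis. Since $d\notin\rho(\mathrm{fn}(U))$, we have $U\rho=(\nu d)(P\rho')$. The judgement for $U$ therefore follows by (Rel) and (Nu), and Lemma 1 applies.

**$U=A(\vec y)$, with $A(\vec x)\stackrel{\rm def}=P$.** If $n=0$, there are no steps or commitments to consider. Otherwise put $\sigma=\sigma_{\vec y/\vec x}$ and $\rho'=\rho\circ\sigma$. The free names of $P$ are among the $x_i$, and $\rho'x_i=\rho y_i\notin X$. So $(\rho',X)$ suits $P$. By the outer induction hypothesis and Lemma 1 for (Rel),

$$\mathcal T(P)[\sigma]\rhd_\rho^XP\rho'$$

is $(n-1)$-faithful. Its steps and commitments of depth at most $n-1$ are exactly the steps of $A[\sigma]$ and the commitments of $U\rho$ of depth at most $n$. ∎

**Proof of the Theorem.** Let $P_0$ be a source term and $D=\mathrm{fn}(P_0)$. Since $\mathcal N$ is infinite, $D$ is finite and $\mathcal H\setminus\mathcal N$ is countable, there is an injection $\rho:\mathcal H\to\mathcal N$ that fixes $D$ pointwise. Put $X=\rho(\mathcal R_0)$ and

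$$\mathcal B=\{(E,P)\ :\ E\rhd_\rho^XP\ \text{ and }\ \mathrm{fn}(P)\subseteq D\}.$$

The pair $(\rho,X)$ suits $P_0$, and $P_0\rho=P_0$. So $(\mathcal T(P_0),P_0)\in\mathcal B$ by (Ax).

Let $(E,P)\in\mathcal B$. Derivations are finite, so by Lemma 2, (F1) and (F2) hold with no bound on depth. Since $\rho$ is injective, $\rho\alpha$ has an empty match sequence exactly when $\alpha$ does.

*Reductions.* We have $\rho\alpha=\tau$ exactly when $\alpha=\tau$. So (F1) and (F2) match the transitions $E\xrightarrow{\tau}E'$ and $P\xrightarrow{\tau}P'$ in both directions, with $E'\rhd_\rho^XP'$. By (S1), $\mathrm{fn}(P')\subseteq D$, so $(E',P')\in\mathcal B$.

*Barbs.* Suppose $E$ has a barb on channel $x$. Then $x\notin\mathcal R_0$, so $\rho x\notin X$ and the witnessing step is live. By (F1), $P$ has a barb of the same polarity on $a=\rho x$. Conversely, if $P$ has a barb on $a$, then (F2) gives a step of $E$ of the same polarity, with empty match sequence and a channel $x$ such that $\rho x=a$. In both cases $a\in D$ by (S1). Thus $\rho x=a=\rho a$, and so $x=a$. Hence $E$ and $P$ have the same barbs.

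Therefore $\mathcal B$ is a strong barbed bisimulation. ∎

## 5. Why the proof is shorter

Three features replace the intermediate languages of [1].

1. **Relabellings are accumulated in $\rho$ and never pushed into target terms.** Spare names therefore never occur in a source process, and substitution and α-conversion keep their usual definitions. Surjectivity is needed only to pull back a prescribed input object.
2. **$\rho$ accounts for every surrounding relabelling.** It therefore decides each match at once, and the source needs no symbolic semantics.
3. **Freshness is recorded in the set $X$.** The side conditions of (Ax), (Nu) and (Par) replace clash-freedom and its preservation lemmas. Scope extrusion is the single use of (Nu) at the end of claim (b).

The argument also shows that the theorem holds for any choice of relabellings satisfying (R1)–(R3).

## Appendix: the convention on α-conversion

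The late rules in [5] and [1, Table III] act on terms rather than α-classes. Their input and open rules let the bound name be replaced by any name not otherwise free in the continuation. They split com into two rules, and the one for bound output requires the same bound name in both premises. The other rules are as in §2.1. For completeness, here is the standard check that the two presentations agree.

First, each transition of a term under those rules represents a commitment of its α-class. Indeed, each rule instance becomes an instance of ours on passing to α-classes.

Conversely, each commitment of the class of a term $P$ is represented by a transition of $P$ under those rules, and all but finitely many names can serve as its bound name, if it has one. This follows by induction on the height of the derivation. The swapping in (S2) preserves height, so we may assume that the last rule acts on the outermost operator of $P$ as written. Apply the corresponding original rule to the transitions given by the induction hypothesis. Its side conditions exclude only finitely many bound names, and two premises always admit a common one.

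Hence a term under the original rules is strongly barbed bisimilar to its α-class under ours, and the Theorem holds for either presentation.

## References

[1] R. van Glabbeek. Comparing the expressiveness of the π-calculus and CCS. arXiv:2203.11519, 2022. Also in ESOP 2022, and in *ACM Transactions on Computational Logic* 25(1), 2024, doi:10.1145/3611013.

[2] R. Banach and F. van Breugel. Mobility and modularity: expressing π-calculus in CCS. Preprint, 1998.

[3] G. Ferrari, U. Montanari and P. Quaglia. A π-calculus with explicit substitutions. *Theoretical Computer Science* 168(1), 1996.

[4] A. W. Roscoe. CSP is expressive enough for π. In *Reflections on the Work of C. A. R. Hoare*, Springer, 2010.

[5] R. Milner, J. Parrow and D. Walker. A calculus of mobile processes, I and II. *Information and Computation* 100(1), 1992.

[6] R. Milner. The polyadic π-calculus: a tutorial. In *Logic and Algebra of Specification*, Springer, 1993.

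[7] J. Bengtson and J. Parrow. Formalising the π-calculus using nominal logic. *Logical Methods in Computer Science* 5(2:16), 2009.

[8] A. Turon and M. Wand. A resource analysis of the π-calculus. arXiv:1105.0966, 2011.

[9] P. J. Landin. The mechanical evaluation of expressions. *The Computer Journal* 6(4), 1964.

[10] R. Milner and D. Sangiorgi. Barbed bisimulation. In *ICALP 1992*, LNCS 623, Springer.
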